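\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{fact}[theorem]{\indent\sc Fact}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\moduli}{\mathcal{M}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The packing bound for holomorphic curves]{A Direct Proof of the Packing Bound for Holomorphic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsukamoto proved that the supremum $\rho(\C P^n)$ of the \textit{packing densities} of entire curves with $|df|\leq 1$ lies strictly between $0$ and $1$.
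We give a short direct proof. The upper bound comes from Jensen's formula, the three lines theorem, and the linear dependence of $n+2$ vectors in $\C^{n+1}$.
It needs no compactness argument and yields $\rho(\C P^n)\leq 1-10^{-4(n+1)}$ for every $n$.
A computation with theta functions shows that $1-\rho(\C P^n)$ does decay exponentially.
We also recover Tsukamoto's results on elliptic curves and on omitted hyperplanes.
\end{abstract}

\maketitle

\section{Main results}

\subsection{Introduction}
A $1$-Lipschitz entire curve in $\C P^n$ carries at most one unit of energy per unit area.
Tsukamoto [T1] asked how much energy it can carry on average, and proved that the optimal value $\rho(\C P^n)$ is neither $0$ nor $1$.
He later showed that the space of all such curves has mean dimension $2(n+1)\rho(\C P^n)$ [T3].

The harder half of the theorem is the upper bound.
The proof in [T1] extracts a limit from a sequence of almost extremal curves, obtains a holomorphic isometric immersion of a flat disk, and excludes it by Calabi's method [C].
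This gives no numerical bound. A separate and much longer argument in [T1] gives $\rho(\C P^1)\leq 1-10^{-100}$.
These are the arguments quoted in later work such as [MT], and we know of no others.

Here one estimate replaces both.
On a disk, choose a lift $F$ of the curve which has norm one on the boundary circle.
Then $|F|^2$ lies \textit{above} a Gaussian, and the excess is bounded by the energy missing from the disk.
If little energy is missing, the first $n+2$ Taylor coefficients of $F$ are nearly orthogonal, which is impossible in $\C^{n+1}$.

The obstruction in this last step is Calabi's, in the form used in [T1, Section 3].
The plan of deducing the global bound from a uniform local one is also from [T1].
Normalizing by an outer function and propagating smallness by the three lines theorem are classical devices.
Our contribution is to combine them so that the obstruction applies to the given curve itself.

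\subsection{Packing density and holomorphic capacity}
We use the normalization of [T1].
Let $n\geq 1$, and write $z=x+\ii y$ and $\Delta=\partial_x^2+\partial_y^2$.
A holomorphic map $f:\C\to\C P^n$ has a holomorphic lift $F:\C\to\C^{n+1}\setminus\{0\}$.
The Fubini--Study form pulls back to $|df|^2\,dxdy$, where
\begin{equation}\label{eq:df}
|df|^2=\frac{1}{4\pi}\Delta\log|F|^2=\frac{1}{\pi}\frac{|F\wedge F'|^2}{|F|^4}.
\end{equation}
Let $\moduli(\C P^n)$ be the set of those $f$ with $|df|\leq 1$ everywhere.
The \textit{packing density} of $f$ and the \textit{holomorphic capacity} of $\C P^n$ are
\[
\rho(f):=\limsup_{L\to\infty}\frac{1}{\pi L^2}\int_{|z|\leq L}|df|^2\,dxdy,
\qquad
\rho(\C P^n):=\sup_{f\in\moduli(\C P^n)}\rho(f).
\]
Our goal is the main theorem of [T1].

\begin{theorem}[{[T1, Theorem 1.3]}]\label{thm:main}
For every $n\geq 1$,
\[ 0<\rho(\C P^n)<1. \]
\end{theorem}

We obtain the upper bound in the following form.

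\begin{theorem}\label{thm:effective}
For every $n\geq 1$,
\[ \rho(\C P^n)\leq 1-10^{-4(n+1)}. \]
\end{theorem}

For $n=1$ this improves the $10^{-100}$ of [T1, Theorem 1.4] to $10^{-8}$.
For $n\geq 2$ it appears to be the first explicit bound.
The base $10^{-4}$ has not been optimized, but exponential dependence on $n$ cannot be avoided:

\begin{theorem}\label{thm:limit}
For every $n\geq 1$,
\[ \rho(\C P^n)\geq \frac{1}{1+20(n+1)e^{-\pi(n+1)/2}}. \]
In particular $\rho(\C P^n)\to 1$ as $n\to\infty$.
\end{theorem}

The limit is [T1, Theorem 1.5]. For $n=1$ the better lower bound $0.615\ldots$ is known [T2].

\subsection{Elliptic curves and omitted hyperplanes}
For completeness we also prove the remaining results stated in [T1, Section 1].
Let $\Lambda\subset\C$ be a lattice of rank two.
A holomorphic map $f:\C/\Lambda\to\C P^n$ has degree $\deg(f)=\int_{\C/\Lambda}|df|^2\,dxdy$.
Put $\|df\|_\infty:=\sup|df|$.

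\begin{theorem}[{[T1, Theorem 1.6]}]\label{thm:gap}
Every such map satisfies
\[ \|df\|_\infty^2\geq\frac{1}{\rho(\C P^n)}\,\frac{\deg(f)}{\mathrm{vol}(\C/\Lambda)}. \]
\end{theorem}

By Theorem \ref{thm:effective}, the factor $1/\rho(\C P^n)$ exceeds $1+10^{-4(n+1)}$.

\begin{theorem}[{[T1, Theorems 1.7 and 1.8]}]\label{thm:hyperplanes}
If $f\in\moduli(\C P^n)$ omits $n+1$ hyperplanes with linearly independent equations, then $\rho(f)=0$.
\end{theorem}

Stronger results on omitted hyperplanes can be found in [BD] and [E].

\subsection{Organization of the paper}
Section 2 contains the upper and lower estimates, from which Theorems \ref{thm:effective} and \ref{thm:gap} follow.
Section 3 concludes the proof of Theorem \ref{thm:main}.
Sections 4 and 5 prove Theorems \ref{thm:limit} and \ref{thm:hyperplanes}, and are not needed for the main theorem.
No result of [T1] is assumed.
From now on $N:=n+1$.

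\section{Bounds for holomorphic capacity}

\subsection{A preliminary estimate}
We recall the three lines theorem [R, Theorem 12.8].

\begin{fact}\label{fact:lines}
Let $\phi$ be bounded and continuous on the strip $0\leq\im\zeta\leq b$ and holomorphic inside.
If $|\phi|\leq M_0$ on the lower edge and $|\phi|\leq M_1$ on the upper edge, then $|\phi(\zeta)|\leq M_0^{1-s}M_1^{s}$, where $s=(\im\zeta)/b$.
\end{fact}

\begin{lemma}\label{lem:segment}
Let $h(t)=\sum_{k\geq 0}c_kt^k$ with $\sum|c_k|\leq 2$.
If $|h|\leq\varepsilon$ on the interval $(-1,1)$, then $|c_k|\leq 3^k\sqrt{2\varepsilon}$ for all $k$.
\end{lemma}

\begin{proof}
We may assume $\varepsilon\leq 2$.
The function $\tanh$ maps the strip $|\im\zeta|\leq\pi/4$ into the closed unit disk and the real axis into $(-1,1)$.
Fact \ref{fact:lines}, applied to both halves of the strip, gives $|h(\tanh\zeta)|\leq\sqrt{2\varepsilon}$ for $|\im\zeta|\leq\pi/8$.
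If $|t|=1/3$, then $t=\tanh\zeta$ with
\[ |\zeta|=|t+t^3/3+t^5/5+\cdots|\leq 3/8<\pi/8. \]
So $|h|\leq\sqrt{2\varepsilon}$ on the circle $|t|=1/3$, and Cauchy's estimate applies.
\end{proof}

\subsection{The upper bound}
Define $R>0$ by $\pi R^2=N$.
For $f\in\moduli(\C P^n)$ and $w\in\C$, we measure the energy missing near $w$ by
\[
D(w):=\frac{2}{\pi}\int_{|z|<1}\bigl(1-|df|^2(w+Rz)\bigr)\log\frac{1}{|z|}\,dxdy.
\]
The weight $\frac{2}{\pi}\log\frac{1}{|z|}$ has total mass one on the unit disk.

\begin{proposition}\label{prop:key}
$D(w)\geq 10^{-4N}$ for all $f\in\moduli(\C P^n)$ and $w\in\C$.
\end{proposition}

\begin{proof}
Put $\varepsilon:=ND(w)$.

\textit{Step 1: comparison with a Gaussian.}
Take a lift $F_0$ of $z\mapsto f(w+Rz)$.
Let $g$ be a holomorphic function on the unit disk whose real part is the Poisson integral of $\log|F_0|$, and set $F:=e^{-g}F_0$.
Then $|F|$ extends continuously by $1$ to the unit circle, so $|F|\leq 1$ by the maximum principle.
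The function
\[ u(z):=\log|F(z)|^2-N(|z|^2-1) \]
vanishes on the circle, and by (\ref{eq:df})
\[ \Delta u=-4N\bigl(1-|df|^2(w+Rz)\bigr)\leq 0. \]
Hence $u\geq 0$, and its mean over each circle $|z|=r<1$ is at most $u(0)$. By Jensen's formula,
\[ u(0)=\frac{1}{2\pi}\int_{|z|<1}(-\Delta u)\log\frac{1}{|z|}\,dxdy=\varepsilon. \]
Now consider
\[ S(z):=|F(z)|^2-e^{N(|z|^2-1)}=|F(z)|^2\bigl(1-e^{-u(z)}\bigr). \]
We have $0\leq S\leq u$, and therefore
\begin{equation}\label{eq:mean}
\frac{1}{2\pi}\int_0^{2\pi}|S(te^{\ii\theta})|\,d\theta\leq\varepsilon\qquad(-1<t<1).
\end{equation}

\textit{Step 2: the Taylor coefficients are nearly orthogonal.}
Write $F(z)=\sum a_kz^k$ with $a_k\in\C^N$, and put $p_k:=e^{-N}N^k/k!$.
Then $\sum|a_k|^2\leq 1$ by Parseval's identity, $\sum p_k=1$, and
\[ S(z)=\sum_{j,k\geq 0}b_{jk}z^j\bar z^k,\qquad b_{jk}:=\langle a_j,a_k\rangle-p_k\delta_{jk}. \]
For $m\in\Z$, consider the power series
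\[ h_m(t):=\sum_{j-k=m}b_{jk}t^{j+k}. \]
By the Cauchy--Schwarz inequality, the moduli of its coefficients sum to at most $2$.
For real $t\in(-1,1)$, the number $h_m(t)$ is the $m$-th Fourier coefficient of $\theta\mapsto S(te^{\ii\theta})$, so $|h_m(t)|\leq\varepsilon$ by (\ref{eq:mean}).
Lemma \ref{lem:segment} gives
\begin{equation}\label{eq:gram}
|b_{jk}|\leq 3^{j+k}\sqrt{2\varepsilon}\qquad(j,k\geq 0).
\end{equation}

\textit{Step 3: linear dependence.}
The $N+1$ vectors $a_0,\dots,a_N$ lie in $\C^N$, so there is a non-trivial relation $\sum_{j=0}^N\lambda_j3^{-j}a_j=0$.
Normalize it so that $\max_j|\lambda_j|=\lambda_k=1$ for some $k$.
Its inner product with $3^{-k}a_k$ reads
\[ 9^{-k}p_k=-\sum_{j=0}^N\lambda_j3^{-j-k}b_{jk}. \]
Since $k\leq N$, we have $p_k\geq e^{-N}$. Thus (\ref{eq:gram}) yields $(9e)^{-N}\leq(N+1)\sqrt{2\varepsilon}$.
Using $9e<25$ and $2N(N+1)^2\leq 8^N$, we conclude that
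\[ D(w)=\frac{\varepsilon}{N}\geq\frac{(9e)^{-2N}}{2N(N+1)^2}\geq 5000^{-N}\geq 10^{-4N}.\qedhere \]
\end{proof}

\begin{proof}[\indent\sc Proof of Theorem \ref{thm:effective}]
Let $f\in\moduli(\C P^n)$ and $L>R$, and integrate $D(w)$ over $|w|\leq L-R$.
The points $w+Rz$ stay in the disk of radius $L$, and $1-|df|^2\geq 0$.
So Proposition \ref{prop:key} and Fubini's theorem give
\[ 10^{-4N}\pi(L-R)^2\leq\int_{|z|\leq L}\bigl(1-|df|^2\bigr)\,dxdy. \]
Dividing by $\pi L^2$ and letting $L\to\infty$, we obtain $\rho(f)\leq 1-10^{-4N}$.
\end{proof}

\subsection{The lower bound}
Here we follow [T1, Section 2.3] and rescale a periodic curve.

\begin{proposition}\label{prop:periodic}
Let $f:\C\to\C P^n$ be a non-constant holomorphic map such that $|df|$ is doubly periodic.
Let $\mu$ be the mean of $|df|^2$ over a period parallelogram. Then
\[ \rho(\C P^n)\geq\mu/\|df\|_\infty^2>0. \]
\end{proposition}

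\begin{proof}
The curve $\hat f(z):=f(z/\|df\|_\infty)$ belongs to $\moduli(\C P^n)$, and $|d\hat f|^2$ is doubly periodic with mean $\mu/\|df\|_\infty^2$.
This mean equals $\rho(\hat f)$, because the period parallelograms meeting the circle $|z|=L$ have total area $O(L)$.
\end{proof}

\begin{proof}[\indent\sc Proof of Theorem \ref{thm:gap}]
For non-constant $f$, apply Proposition \ref{prop:periodic} with $\mu=\deg(f)/\mathrm{vol}(\C/\Lambda)$. For constant $f$ both sides vanish.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[\indent\sc Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:effective} gives $\rho(\C P^n)<1$.
Proposition \ref{prop:periodic}, applied to $[1:\wp:0:\cdots:0]$ with $\wp$ a Weierstrass function, gives $\rho(\C P^n)>0$.
\end{proof}

\begin{remark}
If no explicit constant is wanted, Montel's theorem can replace Lemma \ref{lem:segment} and Steps 2 and 3.
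Suppose $D(w)\to 0$ along a sequence of curves and centers.
The maps $F$ of Step 1 are bounded by $1$, so a subsequence converges locally uniformly.
By (\ref{eq:mean}) the limit satisfies $|F|^2=e^{N(|z|^2-1)}$.
Its Taylor coefficients are then infinitely many non-zero orthogonal vectors in $\C^N$, which is Calabi's contradiction.
\end{remark}

\section{Lower bounds from theta functions}

As in [T1, Section 4], we apply Proposition \ref{prop:periodic} to a curve given by theta functions.
An exact formula takes the place of the limiting argument used there.
Set $l:=\sqrt N$ and $q:=e^{-\pi N/2}$, and define
\[ \theta_j(z):=\sum_{s\in j/l+l\Z}\exp(-\pi s^2+2\pi\ii sz)\qquad(0\leq j\leq n). \]
Identities of the following kind are known for all polarized abelian varieties; see [S].

\begin{lemma}\label{lem:theta}
We have $\sum_j|\theta_j(z)|^2=\sqrt{N/2}\;e^{2\pi y^2}B(z)$, where
\[ B(z):=\sum_{k,m\in\Z}(-1)^{Nkm}q^{k^2+m^2}e^{2\pi\ii l(my-kx)}. \]
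\end{lemma}

\begin{proof}
The cosets $j/l+l\Z$ partition $l^{-1}\Z$.
Multiply the term of index $s$ in $\theta_j$ by the conjugate of the term of index $s+kl$, and complete the square. This gives
\[ \sum_j|\theta_j(z)|^2=e^{2\pi y^2}\sum_{k\in\Z}q^{k^2}e^{-2\pi\ii klx}\sum_{s\in l^{-1}\Z}e^{-2\pi(s+y+kl/2)^2}. \]
Now substitute $c=y+kl/2$ in the Poisson summation formula
\[ \sum_{s\in l^{-1}\Z}e^{-2\pi(s+c)^2}=\frac{l}{\sqrt2}\sum_{m\in\Z}q^{m^2}e^{2\pi\ii mlc}.\qedhere \]
\end{proof}

\begin{proof}[\indent\sc Proof of Theorem \ref{thm:limit}]
Since $q\leq e^{-\pi}<1/23$,
\[ \sum_{k\in\Z}q^{k^2}\leq\frac{1+q}{1-q}\leq\frac{12}{11},\qquad
\sum_{k\in\Z}k^2q^{k^2}\leq\frac{2q}{(1-q)^2}\leq\frac{11}{5}\,q. \]
The real function $B$ therefore satisfies $B\geq 2-(12/11)^2>4/5$ and
\[ \frac{|\Delta B|}{4\pi}\leq\pi N\sum_{k,m}(k^2+m^2)q^{k^2+m^2}\leq\frac{24\pi}{5}Nq<16Nq. \]
In particular the $\theta_j$ have no common zero.
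By (\ref{eq:df}) and Lemma \ref{lem:theta}, the curve $f:=[\theta_0:\cdots:\theta_n]$ satisfies
\[ |df|^2=1+\frac{\Delta\log B}{4\pi}\leq 1+\frac{\Delta B}{4\pi B}\leq 1+20Nq. \]
As $\log B$ is smooth and doubly periodic, $|df|^2$ is doubly periodic with mean $1$.
Proposition \ref{prop:periodic} finishes the proof.
\end{proof}

\section{Curves omitting hyperplanes}

The argument in [T1, Section 6] uses the decay of $|df|$ away from finitely many directions to classify the curves in question.
For Theorem \ref{thm:hyperplanes}, this decay and bounded convergence are enough.

\begin{proof}[\indent\sc Proof of Theorem \ref{thm:hyperplanes}]
A projective linear transformation changes $|df|$ by a bounded factor.
So it suffices to treat a curve with $|df|$ bounded and lift $F=(e^{g_0},\dots,e^{g_n})$, where $g_0=0$ and the $g_j$ are entire.

By Jensen's formula, the mean of $\log|F|$ over $|z|=r$ is $O(r^2)$.
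Since $|\re g_j|\leq 2\log|F|-\re g_j$, the mean of $|\re g_j|$ is also $O(r^2)$.
For $k\geq 1$, the $k$-th Taylor coefficient of $g_j$ is $2r^{-k}$ times the $k$-th Fourier coefficient of $\re g_j$ on that circle.
Hence each $g_j$ is a polynomial.

From (\ref{eq:df}) we get
\[ |df|^2\leq\frac{1}{\pi}\sum_{j<k}|g_j'-g_k'|^2\,e^{-2|\re(g_j-g_k)|}. \]
If $g_j-g_k$ is constant, the corresponding term vanishes.
Otherwise let $cz^d$ be its leading term. Whenever $\re(cz^d)\neq 0$, the corresponding term evaluated at $Lz$ tends to $0$ as $L\to\infty$.
Thus $|df|(Lz)\to 0$ for almost every $z$, and bounded convergence gives
\[ \rho(f)=\lim_{L\to\infty}\frac{1}{\pi}\int_{|z|\leq 1}|df|^2(Lz)\,dxdy=0.\qedhere \]
\end{proof}

\end{document}
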